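# A short proof of Fink's theorem on the ideal of the intersection axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink decomposed the binomial ideal of the intersection axiom into primes indexed by bipartite graphs. He also showed that its reverse lexicographic initial ideal is squarefree and is the intersection of the initial ideals of these primes. We give a short, self-contained proof of the whole theorem, valid over every field and for every term order. It rests on two elementary facts: the transpositions along a connected graph generate the symmetric group, and a bipartite multigraph with even degrees splits into two halves with equal degrees.

## 1. The theorem

Let $K$ be a field, and let $r_1\ge2$ and $r_2,r_3\ge1$. Regard $E=[r_2]\times[r_3]$ as the edge set of the complete bipartite graph on $[r_2]\sqcup[r_3]$. Put
$$S=K[\,p_{ie}: i\in[r_1],\ e\in E\,].$$
For $e,f\in E$, a *minor on $e,f$* is a binomial
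$$p_{ie}p_{i'f}-p_{i'e}p_{if},\qquad i,i'\in[r_1].$$
Let $I$ be the ideal generated by the minors on all pairs $e,f$ that share a vertex. This is the ideal of the conditional independence statements $X_1\perp\!\!\!\perp X_2\mid X_3$ and $X_1\perp\!\!\!\perp X_3\mid X_2$, the premises of the intersection axiom.

A graph $G$ with vertex set $[r_2]\sqcup[r_3]$ and edges in $E$ is *admissible* if each of its components is a complete bipartite graph with at least one edge. For such a graph, let $P_G$ be the ideal generated by

- the variables $p_{ie}$ for which $e$ is not an edge of $G$, and
- the minors on all pairs of edges in the same component of $G$.

Fix any term order $\prec$ on $S$, and write $\operatorname{in}J$ for the initial ideal of an ideal $J$.

**Theorem.** *Let $G$ range over the admissible graphs.*

1. *Each $P_G$ is prime.*
2. *We have $I=\bigcap_G P_G$ and $\operatorname{in}I=\operatorname{in}\bigcap_G P_G=\bigcap_G\operatorname{in}P_G$.*
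3. *Each $\operatorname{in}P_G$ is squarefree, and $\operatorname{in}I$ and $I$ are radical.*
4. *The decomposition $I=\bigcap_GP_G$ is irredundant, so the $P_G$ are exactly the minimal primes of $I$.*

For $K=\mathbb C$ and one reverse lexicographic order, this is the main theorem of Fink [F, Theorem 2]. The description of the minimal primes had been conjectured by Cartwright and Engström [DSS, §6.6].

## 2. Previous proofs, and what is new

We know of three earlier routes to the theorem or to its main parts.

**Hilbert functions.** Fink [F] compares multigraded Hilbert functions. In each multidegree he identifies $I$ with an auxiliary ideal by studying graphs of moves on fibers. He then compares initial ideals using the staircase triangulation of a product of simplices. He quotes the primality of determinantal ideals, the staircase description, and Sturmfels's theorem [S1] that the initial ideals of the ideal of $2\times2$ minors are squarefree.

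**Explicit Gröbner bases.** The ideal $I$ is a generalized binomial edge ideal. Radicality and the prime decomposition for this class are due to Herzog, Hibi, Hreinsdóttir, Kahle and Rauh [HHHKR] and to Ohtani [O] when $r_1=2$. For all $r_1$ they are due to Rauh and Ay [RA] and Rauh [R]. The proof in [R] constructs a lexicographic Gröbner basis indexed by labelled paths and checks Buchberger's criterion. It then decomposes the variety, again quoting the primality of determinantal ideals.

**Generic initial ideals.** Conca, De Negri and Welker [CDW] proved that generalized binomial edge ideals are Cartwright–Sturmfels, so all their initial ideals are radical. Their deduction is short, but it starts from the theory of multigraded generic initial ideals and from the corresponding theorem for the ideal of all $2\times2$ minors [CS]. The prime decomposition must be supplied separately. Once it is, their result gives the theorem above for every term order, because $\prod_G\operatorname{in}P_G\subseteq\operatorname{in}I$.

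**The contribution of this note is the proof.** It uses none of the results just listed. There are three simplifications.

- One permutation argument (Lemma 1) both proves that $P_G$ is prime and produces the elements of $I$ that we need.
- The inclusion $\bigcap_G\operatorname{in}P_G\subseteq\operatorname{in}I$ is checked one monomial at a time, without computing any initial ideal. This gives all of part 2, with no Hilbert function, S-pair or Nullstellensatz.
- Squarefreeness follows by halving a monomial (Lemma 2), with no triangulation, explicit Gröbner basis or generic coordinates.

The idea of attaching a graph to a monomial and moving indices along it comes from Claim 1 of [F], and versions of it appear in [R] and [CDW]. The description of the kernel of a monomial map in Step 1 is standard [S2, Chapter 4]. The alternate colouring of even cycles in Lemma 2 is a classical device going back to Petersen [P].

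## 3. The proof

For an admissible graph $G$, take new variables $t_e$ and $s_{iC}$, where $e\in E$, $i\in[r_1]$, and $C$ is a component of $G$. Define a $K$-algebra map $\phi_G\colon S\to K[s,t]$ by
$$
\phi_G(p_{ie})=\begin{cases}s_{iC}\,t_e&\text{if $e$ is an edge of the component $C$,}\\ 0&\text{if $e$ is not an edge of $G$.}\end{cases}
$$
If $e,f\in E$ share a vertex, then either they lie in one component of $G$ or one of them is missing from $G$. Also, $\phi_G$ kills every generator of $P_G$. Hence
$$I\subseteq P_G\subseteq\ker\phi_G.$$

For a monomial $u=p_{i_1e_1}\cdots p_{i_ne_n}$, where factors may repeat, let $B(u)$ be the graph formed by the edges $e_1,\dots,e_n$ and their endpoints. Thus $\phi_G(u)\ne0$ exactly when $B(u)\subseteq G$.

**Lemma 1 (permuting).** *Let $u,v$ be monomials with $\phi_G(u)=\phi_G(v)\neq0$.*

*(a) We have $u-v\in P_G$.*

*(b) If each component of $G$ contains at most one component of $B(u)$, then $u-v\in I$.*

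*Proof.* Write $u=p_{i_1e_1}\cdots p_{i_ne_n}$. Group the positions $a\in[n]$ into blocks according to the component of $G$ containing $e_a$. Comparing the $t$-variables in the two images shows that we can write $v=p_{i'_1e_1}\cdots p_{i'_ne_n}$. Comparing the $s$-variables shows that $(i'_1,\dots,i'_n)$ arises from $(i_1,\dots,i_n)$ by permuting within blocks.

In any monomial of this form, swapping the first indices in positions $a$ and $b$ changes the monomial by a multiple of a minor on $e_a,e_b$. If $a$ and $b$ are in one block, that minor lies in $P_G$. This proves (a).

For (b), join two positions $a,b$ when $e_a$ and $e_b$ share a vertex, which includes the case $e_a=e_b$. Swaps of joined positions do not change the monomial modulo $I$. By hypothesis, each block is now a connected graph. The transpositions along a connected graph generate all permutations of its vertices, since the identity $(a\,c)=(a\,b)(b\,c)(a\,b)$, applied along paths, yields every transposition. So these swaps suffice to turn $u$ into $v$. ∎

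**Lemma 2 (halving).** *If $u,w$ are monomials with $\phi_G(w)=\phi_G(u)^2\ne0$, then $w=vv'$ for monomials $v,v'$ with $\phi_G(v)=\phi_G(v')=\phi_G(u)$.*

*Proof.* Form a bipartite multigraph on the $s$- and $t$-variables: for each factor $p_{ie}$ of $w$, counted with multiplicity, draw an edge between the two variables in $\phi_G(p_{ie})$. The degree of a vertex is its exponent in $\phi_G(u)^2$, which is even. So the edges can be partitioned into cycles, where two parallel edges count as a cycle. These cycles have even length because the multigraph is bipartite. Going round each cycle, give the factors alternately to $v$ and to $v'$. Each of $v,v'$ receives half the edges at every vertex. ∎

### Step 1. The ideal $P_G$ is prime

The map $\phi_G$ sends each monomial to a monomial or to $0$. Its kernel is therefore spanned by the monomials sent to $0$ and the differences of monomials with the same nonzero image. The former lie in $P_G$ by definition, and the latter by Lemma 1(a). So $P_G=\ker\phi_G$, which is prime because $K[s,t]$ is a domain.

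It follows that, for every monomial $u$,
$$
u\in\operatorname{in}P_G\iff \phi_G(u)=0,\ \text{ or }\ \phi_G(u)=\phi_G(v)\text{ for some monomial }v\prec u. \tag{$*$}
$$
Indeed, if the right side holds, then $u$ or $u-v$ lies in $P_G$. Conversely, if $u$ is the leading monomial of some $g\in\ker\phi_G$ and $\phi_G(u)\neq0$, then $\phi_G(u)$ must cancel against the image of another monomial of $g$.

### Step 2. The two decompositions

Let $u$ be a monomial in the monomial ideal $\bigcap_G\operatorname{in}P_G$. Then $u\ne1$, so $B(u)$ has at least one component. Take the vertex sets of its components, and add all remaining vertices of $[r_2]\sqcup[r_3]$ to one of these sets. Put the complete bipartite graph on each set. The result is an admissible graph $H\supseteq B(u)$, each component of which contains exactly one component of $B(u)$.

Since $u\in\operatorname{in}P_H$ and $\phi_H(u)\neq0$, criterion $(*)$ gives a monomial $v\prec u$ with $\phi_H(v)=\phi_H(u)$. By Lemma 1(b), $u-v\in I$, so $u\in\operatorname{in}I$. This proves the last inclusion in
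$$
\operatorname{in}I\ \subseteq\ \operatorname{in}\bigcap_GP_G\ \subseteq\ \bigcap_G\operatorname{in}P_G\ \subseteq\ \operatorname{in}I,
$$
and the other two hold because taking initial ideals preserves inclusions. So all three ideals are equal.

Now $I\subseteq\bigcap_GP_G$ have the same initial ideal, and hence are equal. Otherwise, take an element of the larger ideal outside $I$ with least leading monomial. Subtracting an element of $I$ with the same leading term gives a contradiction.

### Step 3. Squarefreeness

We claim that if $u$ is a monomial with $u^2\in\operatorname{in}P_G$, then $u\in\operatorname{in}P_G$. This is clear if $\phi_G(u)=0$. Otherwise $(*)$ gives a monomial $w\prec u^2$ with $\phi_G(w)=\phi_G(u)^2$. Write $w=vv'$ as in Lemma 2. Since $vv'\prec u^2$, one of $v,v'$ is smaller than $u$. So $u\in\operatorname{in}P_G$ by $(*)$.

Any monomial of $\operatorname{in}P_G$ divides $u^{2^N}$ for large $N$, where $u$ is the product of its distinct variables. Applying the claim $N$ times gives $u\in\operatorname{in}P_G$. Thus $\operatorname{in}P_G$ is squarefree. By Step 2, $\operatorname{in}I$ and $I$ are intersections of radical ideals, so they are radical.

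### Step 4. Irredundance

A prime that contains a finite intersection of ideals contains one of them. So it suffices to show that $P_G\subseteq P_H$ forces $G=H$.

First, $H\subseteq G$. Indeed, if $e$ is not an edge of $G$, then $p_{1e}\in P_G\subseteq\ker\phi_H$, so $e$ is not an edge of $H$.

Conversely, let $(j,k)$ be an edge of $G$. Choose edges $e$ at $j$ and $f$ at $k$ in $H$, and let $C$ and $D$ be their components in $H$. Since $e$ and $f$ lie in one component of $G$, the minors on $e,f$ lie in $P_G\subseteq\ker\phi_H$. Hence
$$
0=\phi_H(p_{1e}p_{2f}-p_{2e}p_{1f})=(s_{1C}s_{2D}-s_{2C}s_{1D})\,t_et_f.
$$
This forces $C=D$. As $C$ is complete bipartite, it contains the edge $(j,k)$. So $G=H$, and the theorem is proved. ∎

## 4. The same proof for generalized binomial edge ideals

Let $\Gamma$ be any simple graph whose vertex set is a finite set $E$. Let $J_\Gamma\subseteq K[p_{ie}]$ be generated by the minors on adjacent pairs $e,f$. The ideal $I$ is the case where $\Gamma$ is the line graph of $K_{r_2,r_3}$.

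For each subset $A\subseteq E$, define $P_A$ and $\phi_A$ as above, with $A$ in place of the edge set of $G$ and the components of the induced subgraph $\Gamma[A]$ in place of those of $G$. Again $J_\Gamma\subseteq P_A\subseteq\ker\phi_A$.

Lemma 1(a), Lemma 2, and Steps 1 and 3 are unchanged. The proof of Lemma 1(b) gives $u-v\in J_\Gamma$ when $A=\{e_1,\dots,e_n\}$ is the set of second indices of $u$: join positions $a,b$ when $e_a,e_b$ are equal or adjacent. Using this $A$ in place of $H$ in Step 2 gives
$$
J_\Gamma=\bigcap_{A\subseteq E}P_A,\qquad \operatorname{in}J_\Gamma=\bigcap_{A\subseteq E}\operatorname{in}P_A,
$$
with every $P_A$ prime and every $\operatorname{in}P_A$ squarefree.

This reproves the radicality theorem of [R] and its prime decomposition, before the removal of redundant primes. It also reproves the consequence of [CDW] that every initial ideal of $J_\Gamma$ in these coordinates is squarefree. We do not claim the stronger Cartwright–Sturmfels property.
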